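\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ProbFind}{\textsc{Find $k$-C-E Ordering}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{A Short Proof that Recognizing $k$-Clique-Extendible Graphs is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A graph is $k$-clique-extendible ($k$-C-E) if its vertices can be ordered so that no
two non-adjacent vertices have a $(k-1)$-clique of common neighbours between them. For
$k=2$ these are the comparability graphs. Francis, Neogi and Raman proved that
recognizing $k$-C-E graphs is NP-hard for every fixed $k\ge 3$. They used one reduction
for $k\ge 4$ and a second, much more involved one for $k=3$.

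We give one short reduction that works for all $k\ge 3$. The graph it produces is a
clique with small cliques attached to it; when $k=3$, each attached clique is a single
edge. The proof uses the NP-hardness of the betweenness problem and one counting
observation. The same observation gives their other hardness result for recognition,
namely co-NP-hardness and co-W[1]-hardness when $k$ belongs to the input.
\end{abstract}

\section{Introduction and Motivation}

Comparability graphs are the graphs having a vertex ordering in which no induced path on
three vertices has its middle vertex between the other two. They can be recognized in
polynomial time (see~\cite{golumbic}). Replacing the middle vertex by a clique leads to
the following notion.

\begin{definition}[$k$-C-E ordering, Spinrad~\cite{spinrad}]
An ordering of the vertices of a graph is \emph{$k$-clique-extendible} ($k$-C-E) if the
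following holds for every two vertices $a,b$ and every set $C$ of $k-1$ vertices lying
between them: if $C\cup\{a\}$ and $C\cup\{b\}$ are cliques, then $a$ is adjacent to $b$.
A graph is $k$-C-E if it has such an ordering.
\end{definition}

Given a $k$-C-E ordering of an $n$-vertex graph, one can compute a maximum clique in time
$n^{O(k)}$~\cite{hamburger}, so it is natural to ask whether such an ordering can be found
efficiently. Spinrad~\cite{spinrad} raised the recognition question for $k=3$. Francis,
Neogi and Raman~\cite{fnr} answered it by proving that \emph{recognizing $k$-C-E graphs is
NP-hard for every fixed $k\ge 3$, and co-NP-hard if $k$ belongs to the input.}

Their NP-hardness proof has two parts, both relying on a lemma that merges orderings
across a separator. For $k\ge 4$ they reduce from \textsc{Betweenness}, with a gadget
derived from a forbidden subgraph $F_k$. That argument fails for $k=3$. For this case they
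reduce from \textsc{$3$-Colouring}, by a construction with eleven rules for adding edges,
whose correctness takes five claims.

The NP-hardness is also a special case of a later theorem of Kun and
Ne\v{s}et\v{r}il~\cite{kn}, conjectured by Duffus, Ginn and R\"odl~\cite{dgr}: for every
$2$-connected ordered graph that is not complete, it is NP-complete to decide whether a
given graph has an ordering with no induced copy of it. Their proof goes through a sparse
incomparability lemma for orderings and the Bodirsky--K\'ara classification of temporal
constraint satisfaction problems.

We reprove the theorem of Francis, Neogi and Raman, covering all $k\ge 3$ with one
reduction and one kind of gadget. We need no forbidden subgraph and no merging lemma. The
only results we assume are the hardness of \textsc{Betweenness} and of \textsc{Clique}.

Two ingredients come from~\cite{fnr}. One is to represent the universe of an ordering
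problem by a clique. The other is the count in Lemma~\ref{lem:count}, which is implicit in
their analysis of $F_k$ and concerns a vertex that misses both ends of a clique. What
shortens the proof is that we make no attempt to control which vertices are at those ends.
We put \emph{three copies} of the instance into one clique, and in any ordering some copy
contains neither end. Within that copy the count fixes the position of every gadget vertex
among its neighbours in the clique, and a very small gadget can then forbid one element
from lying between two others.

\medskip\noindent
\textbf{Organization of the paper.} Section~\ref{sec:prelims} fixes notation and
Section~\ref{sec:basic} proves the counting lemma. Section~\ref{sec:ordering} contains the
hardness proofs, first for $k$ in the input (Theorem~\ref{thm:conp}) and then,
independently, for fixed $k\ge 3$ (Theorem~\ref{thm:main}). Section~\ref{sec:conclusion}
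mentions two questions.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite, simple and undirected. To \emph{join} two disjoint vertex sets is to
add all edges between them. Throughout the paper, $k\ge 3$ and
\[ d=k-2\ge 1. \]

We write $a<_\phi b$ if $a$ precedes $b$ in the ordering $\phi$. The \emph{endpoints} of a
set are its first and last elements in $\phi$, and the \emph{median} of a set of size
$2d-1$ is its $d$-th element. An ordering has the \emph{form} $A_1+\dots+A_r$ if it lists
the set $A_1$ in some order, then $A_2$, and so on.

Following~\cite{fnr}, we call a violation of the definition an \emph{ordered $K^-_{k+1}$}.
It consists of two non-adjacent endpoints together with an \emph{interior}, which is a
clique of $d+1$ common neighbours lying between them. An ordering is $k$-C-E exactly when
it has no ordered $K^-_{k+1}$. Reversing an ordering changes neither its medians nor the
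vertex sets that form an ordered $K^-_{k+1}$.

\section{Basic Results}\label{sec:basic}

We need only one property of $k$-C-E orderings.

\begin{lemma}\label{lem:count}
Let $\phi$ be a $k$-C-E ordering of a graph, let $K$ be a clique, and let $v\notin K$ be
adjacent to neither endpoint of $K$. Then at most $d$ neighbours of $v$ in $K$ precede
$v$, and at most $d$ follow it.
\end{lemma}
\begin{proof}
If $d+1$ neighbours of $v$ in $K$ precede $v$, then they are the interior of an ordered
$K^-_{k+1}$ whose endpoints are the first vertex of $K$ and $v$. The other side is
symmetric. \qed
\end{proof}

\section{Finding a $k$-C-E Ordering}\label{sec:ordering}

We use the name given to the recognition problem in~\cite{fnr}.

\defproblem{Find $k$-C-E Ordering}{A graph $G$ and an integer $k$}{Does $G$ have a
$k$-C-E ordering?}

We begin with unbounded $k$, where the use of three copies appears in its plainest form.

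\begin{theorem}[\cite{fnr}]\label{thm:conp}
{\ProbFind} is co-NP-hard, and it is co-W[1]-hard with parameter $k$.
\end{theorem}
\begin{proof}
Deciding whether a graph $H$ has a clique of size $d+1$ is NP-hard, and W[1]-hard with
parameter $d$ (see~\cite{cygan}). Take three copies of $H$, with vertex sets
$V_1,V_2,V_3$, and three cliques $Z_1,Z_2,Z_3$ of size $d$. Join every two of these six
disjoint sets. For $i=1,2,3$, add a vertex $v_i$ with neighbourhood $V_i\cup Z_i$. We show
that the resulting graph $G$ is $k$-C-E, for $k=d+2$, if and only if $H$ has no
$(d+1)$-clique.

Suppose that $H$ has a $(d+1)$-clique. Its three copies and $Z_1,Z_2,Z_3$ together form a
clique $K$. In any ordering of $G$, some $v_i$ is adjacent to neither endpoint of $K$.
Since $v_i$ has $2d+1$ neighbours in $K$, the ordering is not $k$-C-E, by
Lemma~\ref{lem:count}.

Suppose that $H$ has no $(d+1)$-clique. Concatenate three orderings of the form
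$V_i+\{v_i\}+Z_i$, and consider an ordered $K^-_{k+1}$. If some $v_i$ is an endpoint, then
the interior lies inside $V_i$ or inside $Z_i$. Otherwise the two endpoints, being
non-adjacent, lie in the same $V_i$, and so does the interior. As no $V_i$ or $Z_i$
contains a $(d+1)$-clique, both cases are impossible. \qed
\end{proof}

\subsection{NP-hardness for $k\ge 3$}

Our reduction starts from the following problem.

\defproblem{Non-Betweenness}{A finite set $U$ and a set $\mathcal T$ of ordered triples of
distinct elements of $U$}{Is there an ordering of $U$ in which, for every
$(x,y,z)\in\mathcal T$, the element $y$ is not between $x$ and $z$?}

We call such an ordering a \emph{solution}. The problem is known to be NP-hard
(see~\cite{gm}), and it has been used before for vertex ordering problems, for instance
in~\cite{bonomo}. Its hardness is immediate from Opatrny's theorem~\cite{opatrny} that
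\textsc{Betweenness}, in which $y$ is required to be between $x$ and $z$, is NP-hard.
Indeed, each such requirement is equivalent to the two \textsc{Non-Betweenness} triples
$(y,x,z)$ and $(x,z,y)$.

\medskip\noindent
\textbf{The Gadget.} The idea is easiest to see for $k=3$ (Fig.~\ref{fig:gadget}). Make the
universe a clique. For a triple $(x,y,z)$, add an edge $pq$ on two new vertices, with $p$
adjacent to $x,y$ and $q$ adjacent to $y,z$. When Lemma~\ref{lem:count} applies, it puts
$p$ between $x$ and $y$, and $q$ between $y$ and $z$. If $y$ is between $x$ and $z$, then
$x,p,y,q$ is an ordered $K_4^-$. If it is not, then $p$ and $q$ can safely be placed next
to $y$. For larger $k$, each element becomes a block of $2d-1$ vertices, represented by its
median, and $p$ becomes a clique of size $d$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,
  kv/.style={draw,circle,fill=black!15,minimum size=5mm,inner sep=0pt},
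  gv/.style={draw,circle,minimum size=5mm,inner sep=0pt}]
\node[kv] (x) at (0,0) {$x$};
\node[gv] (p) at (1,0) {$p$};
\node[kv] (y) at (2,0) {$y$};
\node[gv] (q) at (3,0) {$q$};
\node[kv] (z) at (4,0) {$z$};
\draw[very thick] (x)--(p) (p)--(y) (y)--(q);
\draw[very thick] (x) to[bend left=45] (y);
\draw[very thick] (p) to[bend right=45] (q);
\draw (q)--(z);
\draw (y) to[bend left=45] (z);
\draw (x) to[bend left=55] (z);
\begin{scope}[xshift=5.8cm]
\node[kv] (y2) at (0,0) {$y$};
\node[gv] (p2) at (1,0) {$p$};
\node[gv] (q2) at (2,0) {$q$};
\node[kv] (x2) at (3,0) {$x$};
\node[kv] (z2) at (4,0) {$z$};
\draw (y2)--(p2) (p2)--(q2) (x2)--(z2);
\draw (y2) to[bend right=45] (q2);
\draw (p2) to[bend right=45] (x2);
\draw (q2) to[bend right=45] (z2);
\draw (y2) to[bend left=42] (x2);
\draw (y2) to[bend left=55] (z2);
\end{scope}
\end{tikzpicture}
\caption{The gadget for $k=3$. On the left, $y$ is between $x$ and $z$, and the thick edges
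form an ordered $K_4^-$. On the right, the triple is satisfied and there is no ordered
$K_4^-$.}
\label{fig:gadget}
\end{figure}

\medskip\noindent
\textbf{The Construction.} Given an instance $(U,\mathcal T)$, let $(U^*,\mathcal T^*)$ be
the union of three disjoint copies of it. Build a graph $G$ in two steps.
\begin{enumerate}
\item For each $u\in U^*$, create a \emph{block} $B_u$ of $2d-1$ vertices. Make the union
$K$ of all the blocks a clique.
\item For each $(x,y,z)\in\mathcal T^*$, each $s\in B_x$ and each $t\in B_z$, create a
\emph{gadget}: a clique $P\cup\{q\}$ on $d+1$ new vertices, where $|P|=d$. Join $P$ to
$B_y\cup\{s\}$, and join $\{q\}$ to $B_y\cup\{t\}$.
\end{enumerate}
There are no other edges. In particular, no edge runs between different gadgets.

\begin{lemma}\label{lem:sound}
If $G$ has a $k$-C-E ordering, then $(U,\mathcal T)$ has a solution.
\end{lemma}
\begin{proof}
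Let $\phi$ be a $k$-C-E ordering of $G$. Choose one of the three copies whose blocks
contain neither endpoint of $K$. Then Lemma~\ref{lem:count} applies to every gadget vertex
of this copy. Order the elements $u$ of the copy according to the positions of the medians
$m_u$ of their blocks $B_u$. We claim that this is a solution.

Suppose that a triple $(x,y,z)$ is violated. After reversing $\phi$ if necessary, we have
$m_x<_\phi m_y<_\phi m_z$. Consider the gadget $P\cup\{q\}$ of this triple with $s=m_x$ and
$t=m_z$. The block $B_y$ has $d$ vertices at or before $m_y$, and $d$ vertices at or after
$m_y$. Counting $s$ as well, each $p\in P$ has $d+1$ neighbours in $K$ at or before $m_y$,
and at least $d+1$ at or after $s$. Counting $t$ as well, $q$ has $d+1$ neighbours in $K$
at or after $m_y$. So Lemma~\ref{lem:count} gives
\[ s<_\phi p<_\phi m_y<_\phi q \qquad\text{for all } p\in P. \]
But $s$ and $q$ are non-adjacent, and $P\cup\{m_y\}$ is a clique of $d+1$ common neighbours
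of theirs. This is an ordered $K^-_{k+1}$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $(U,\mathcal T)$ has a solution, then $G$ has a $k$-C-E ordering.
\end{lemma}
\begin{proof}
Concatenate three copies of the solution to get a solution of $(U^*,\mathcal T^*)$, and
list $K$ block by block in that order. For each gadget, the vertices $s$ and $t$ now lie on
the same side of $B_y$. Insert the gadgets one at a time: if $s$ and $t$ follow $B_y$, put
$P+\{q\}$ directly after the median of $B_y$, and otherwise put $\{q\}+P$ directly before
it. Let $\phi$ be the resulting ordering. Up to reversal, each gadget and its neighbours
appear in $\phi$ in the form
\begin{equation}\label{eq:form}
L+P+\{q\}+R+\{s,t\},\qquad\text{where } B_y=L\cup R,\quad |L|=d,\quad |R|=d-1 .
\end{equation}
In particular, each gadget vertex has exactly $d$ neighbours in $K$ on either side.

Suppose that $\phi$ has an ordered $K^-_{k+1}$ with endpoints $a,b$ (in either order) and
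interior $C$. As $K$ is a clique, one endpoint, say $a$, lies in a gadget $P\cup\{q\}$.
Reverse $\phi$ if necessary so that this gadget appears as in~\eqref{eq:form}. The set $C$
consists of $d+1$ neighbours of $a$ on one side of $a$, so it contains a vertex $c\notin K$,
and then $c\in P\cup\{q\}$. The vertex $b$ is adjacent to $c$ but not to $a$. By the
construction, this leaves two cases.
\begin{itemize}
\item $a=q$, $c\in P$ and $b=s$. By~\eqref{eq:form}, $c$ is not between $a$ and $b$.
\item $a\in P$, $c=q$ and $b=t$. Every vertex of $C\setminus\{q\}$ is adjacent to both $q$
and $t$, so it lies in $B_y$. It also follows $a$, so it lies in $R$. Hence
$|C|\le |R|+1=d$.
\end{itemize}
Each case is a contradiction, so $\phi$ is a $k$-C-E ordering. \qed
\end{proof}

The graph $G$ has $O(k|U|+k^3|\mathcal T|)$ vertices and can be built in polynomial time,
and Lemmas~\ref{lem:sound} and~\ref{lem:complete} show that the reduction is correct. For
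fixed $k$ the problem lies in NP, since an ordering can be checked by inspecting all sets
of $k+1$ vertices. We have proved the main theorem.

\begin{theorem}[\cite{fnr}]\label{thm:main}
For every fixed $k\ge 3$, {\ProbFind} is NP-complete.
\end{theorem}

\noindent
\textbf{Remark.} The proof shows that the problem remains NP-complete on graphs in which
deleting one clique leaves a disjoint union of $(k-1)$-cliques. In particular, the case
$k=3$ asked about by Spinrad is already hard for graphs whose vertex set splits into a
clique and an induced matching, with every vertex of the matching having degree three in
the graph.

\section{Conclusion}\label{sec:conclusion}

Both hardness results of~\cite{fnr} for recognizing $k$-C-E graphs follow from applying
Lemma~\ref{lem:count} to one of three copies of an instance, and $k=3$ needs no separate
treatment. Our gadget depends on the edges between $P$ and $q$. It would be interesting to
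know whether the problem stays hard when the vertices outside the clique are independent,
that is, on split graphs.

Francis, Neogi and Raman also ask whether {\ProbFind} is $\Sigma_2^p$-complete when $k$
belongs to the input. Depian et al.~\cite{depian} prove $\Sigma_2^p$-completeness for the
more general problem in which an arbitrary forbidden pattern is given as input. Our
reductions do not decide the question for the ordered $K^-_{k+1}$.

\end{document}
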